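# On the Lossy Kernelization of Contraction to Graphs of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $\mathcal F$-Contraction we are given a graph $G$ and an integer $k$, and we ask whether contracting at most $k$ edges turns $G$ into a member of the family $\mathcal F$. Polynomial-size approximate kernelization schemes (PSAKS) are known for trees and a few families close to trees. We show that for every minor-closed family $\mathcal F$ of bounded treewidth the problem has a $(2+\varepsilon)$-approximate polynomial compression. If $\mathcal F$ excludes some $K_{3,t}$, the factor improves to $1+\varepsilon$. For such families of bounded treewidth that are closed under clique-sums of order at most two we obtain kernels and a dichotomy: unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, there is a PSAKS if and only if $\mathcal F$ excludes some $K_{3,t}$. In particular, contraction to treewidth two has a PSAKS and contraction to treewidth three does not. Our lower bound also rules out a PSAKS for Connected Treewidth-$\eta$ Deletion for every $\eta\ge2$.

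## 1 Introduction

A graph modification problem asks for a small number of edits that place a given graph in a fixed family $\mathcal F$. When the edits are vertex deletions, one theorem covers the kernelization of many such problems. Fomin et al. [11] gave a polynomial kernel for every minor-closed family of bounded treewidth. Edge contraction behaves differently. Heggernes et al. [15] showed that already Tree Contraction has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

Lossy kernelization [17] offers a way around this lower bound. Krithika et al. [16] gave a PSAKS for contraction to trees and to cacti. Agrawal, Saurabh and Tale [1] gave one for the family $\mathbb T_\ell$ of graphs that are at most $\ell$ edge deletions away from a tree. Their argument shows that a reduced yes-instance has a small connected vertex cover. This is specific to families very close to trees, and it leaves two questions.

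1. Can contraction to every minor-closed family of bounded treewidth be reduced to polynomial size with a constant loss?
2. For which of these families can the loss be made arbitrarily small?

**Our Problem and Results.** We study the following problem for a fixed minor-closed family $\mathcal F$ that does not contain all graphs.

> **$\mathcal F$-Contraction**  **Parameter:** $k$
> **Input:** A graph $G$ and an integer $k$.
> **Question:** Is there a set $F$ of at most $k$ edges with $G/F\in\mathcal F$?

We call $\mathcal F$ *sum-closed* if it contains $K_3$ and is closed under disjoint union, gluing at a vertex, and gluing along an edge. Examples are the graphs of treewidth at most $\eta$ for $\eta\ge 2$, and the $K$-minor-free graphs for any $3$-connected graph $K$. The lower bounds below assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.

- If $\mathcal F$ contains all stars, then there is no exact polynomial kernel (Theorem 2).
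- If $\mathcal F$ has bounded treewidth, then there is a $(2+\varepsilon)$-approximate polynomial compression. If moreover $K_{3,t}\notin\mathcal F$ for some $t$, then the factor is $1+\varepsilon$ (Theorem 16). The second case covers outerplanar graphs, series-parallel graphs and, on connected inputs, $\mathbb T_\ell$.
- If $\mathcal F$ is sum-closed and contains every $K_{3,t}$, then there is no $1.05$-approximate polynomial compression (Theorem 5).

The output of our compression is an instance in which some edges may not be contracted. For sum-closed families this annotation can be removed. We thus obtain our main result (Theorem 17): *for a sum-closed family of bounded treewidth, $\mathcal F$-Contraction has a PSAKS if and only if $\mathcal F$ excludes some $K_{3,t}$.*

The lower bound also applies to Connected $\mathcal F$-Deletion, which asks for a smallest connected vertex set $S$ with $G-S\in\mathcal F$. A PSAKS is known when $\mathcal F$ is the family of graphs of treewidth $0$ [17] or at most $1$ [19]. For general families of bounded treewidth the best known result is the $(2+\varepsilon)$-approximate compression of Ramanujan [20]. We show that it cannot be improved to a scheme, already for treewidth $2$.

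We do not determine the best factor between $1.05$ and $2$ in the hard cases. We also leave open whether Planar Contraction has a PSAKS.

**Our Methods.** A contracted edge can serve two purposes. It can destroy a forbidden minor, and it can connect vertices that must be merged. Paying for the two purposes separately gives the factor $2+\varepsilon$. If $\mathcal F$ contains every $K_{3,t}$, an instance can offer exponentially many large edge sets that serve both purposes, and we use them to encode a covering problem. If $\mathcal F$ excludes $K_{3,t}$, we show that this cannot happen. In a long repetitive part of the graph, the effect of a contraction is governed by the size of one minimum cut, and a constant number of paths produce that cut.

**Related Works.** $\mathcal F$-Contraction is fixed-parameter tractable for planar graphs [12] and for every minor-closed family [18]. Gunda et al. [13] gave lossy kernels for contraction to cliques and to split graphs. Eiben et al. [9] gave a PSAKS for connected deletion to bounded treedepth. Sharma and Włodarczyk [22] gave uniform lossy kernels for deletion to bounded treewidth.

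We use several earlier ideas. Lemma 11 adapts the near-protrusions of [11], and Lemma 15 uses protrusion replacement [4]. Lemma 13 adapts the description of partitions by nets from Bateni, Hajiaghayi and Marx [3]. Lemma 6 is a standard cleaning of linear decompositions, as in [5]. The theorem of Borchers and Du [6] has been used for lossy kernels before, for example in [9, 17]. A gap composition for Set Cover appears in [17]; Lemma 3 gives one for coverage.

## 2 Preliminaries

**Graphs.** Input graphs are simple. The *witness sets* of $F\subseteq E(G)$ are the vertex sets of the components of $(V(G),F)$. They *induce* a partition on every $Y\subseteq V(G)$. For a partition $\pi$ of $Y$, the graph $G_\pi$ is obtained by identifying each class into one vertex. The graph $G/F$ is obtained by doing the same with the witness sets.

These operations keep all loops and parallel edges, so edges retain their names. We also use the name of a vertex for its image. Membership in $\mathcal F$ refers to the underlying simple graph. A $U$–$U'$ path meets $U$ only in its first vertex and $U'$ only in its last.

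A set $F$ is a *solution* if $G/F\in\mathcal F$. Every superset of a solution is a solution. The family $\mathcal F$ has finitely many minor-minimal non-members, its *obstructions*, and membership can be tested in polynomial time [21]. Let $h$ bound the number of vertices of an obstruction.

**Lossy Kernelization.** We follow [17]. The value of $F$ in an instance $(G,k)$ is $\min\{|F|,k+1\}$ if $F$ is a solution, and $\infty$ otherwise. The same convention applies to Connected $\mathcal F$-Deletion.

An *$\alpha$-approximate polynomial compression* consists of two polynomial-time algorithms. The first maps $(G,k)$ to an instance of size $k^{O(1)}$ of some parameterized minimization problem. The second turns any $c$-approximate solution of that instance into an $\alpha c$-approximate solution of $(G,k)$. If the two problems coincide, the compression is a *kernel*. A *PSAKS* provides such a kernel for every $\alpha>1$.

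An instance of *Annotated $\mathcal F$-Contraction* is a triple $(G,Z,k)$ with $Z\subseteq E(G)$. The value of $F$ is $|F|$ if $F\subseteq Z$ is a solution of size at most $k$, and $k+1$ otherwise.

**Lemma 1.** *Let $\mathcal F$ be sum-closed. Obtain $G^*$ from $(G,Z,k)$ by replacing every edge outside $Z$ with a path of length $k+3$. Every solution $F\subseteq Z$ of $G$ is a solution of $G^*$. If $F^*$ is a solution of $G^*$ with $|F^*|\le k$, then $F^*\cap Z$ is a solution of $G$.*

*Proof.* The graph $G^*/F$ is a subdivision of the multigraph $G/F$. It can be built from $G/F$ by gluing triangles and deleting edges, so it is in $\mathcal F$. For the second claim, $F^*$ contains none of the new paths entirely. Hence $G/(F^*\cap Z)$ is a minor of $G^*/F^*$. ∎

**Types.** A *boundaried graph* is a graph with a map from a finite set of labels to its vertices. A vertex may carry several labels. For boundaried graphs with the same labels, $H\oplus\Gamma$ is their disjoint union with equally labelled vertices identified. We write $\Gamma\sqsubseteq\Gamma'$ if
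$$H\oplus\Gamma'\in\mathcal F\ \Longrightarrow\ H\oplus\Gamma\in\mathcal F\qquad\text{for all }H.$$
If both $\Gamma\sqsubseteq\Gamma'$ and $\Gamma'\sqsubseteq\Gamma$, we write $\Gamma\equiv\Gamma'$ and say that the graphs have the same *type*. An edge set $A'$ *dominates* $A$ in $\Gamma$ if $\Gamma/A'\sqsubseteq\Gamma/A$.

The relation $\sqsubseteq$ is preserved when both graphs are glued to a third along labelled vertices. Contracting edges, or deleting edges or unlabelled vertices, gives a graph that is lower in $\sqsubseteq$.

For $q$ labels there are finitely many types. Indeed, a model of an obstruction in $H\oplus\Gamma$ uses a labelled minor of $\Gamma$ with at most $h+q$ vertices, so these minors determine the type. A type can therefore be recognized by finitely many membership tests. It is computable in polynomial time, and "$\Gamma/A$ has a given type" is an $\mathsf{MSO}_2$ property of $A$. Our algorithms have these tests, and a smallest graph of each type, built in.

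We use three known results.

**Proposition A** (Gupta et al. [14]). *For fixed $\eta$, a smallest set $X$ with $\operatorname{tw}(G-X)\le\eta$ can be approximated within a constant factor in deterministic polynomial time.*

**Proposition B** (Arnborg et al. [2]). *In a graph of bounded treewidth with a bounded number of unary predicates, a smallest edge set with a fixed $\mathsf{MSO}_2$ property can be found in polynomial time.*

**Proposition C** (Borchers and Du [6]). *For every $\varepsilon>0$ there is $s_0$ such that the following holds. Every tree $A$ has sets of at most $s_0$ leaves which form a connected hypergraph on all its leaves, and which span subtrees with at most $(1+\varepsilon)|E(A)|$ edges in total.*

## 3 Non-existence of a Polynomial Kernel for $\mathcal F$-Contraction

Suppose that $\mathcal F$ contains all stars. Let $W_{d,n}$ consist of $n$ disjoint copies of $K_d$ and one universal vertex. Since $\mathcal F$ omits some complete graph, there are $d,c\ge1$ with $W_{d,n}\in\mathcal F$ for all $n$ and $W_{d+1,c}\notin\mathcal F$.

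**Reduction.** Let $(U,\mathcal S,b)$ be an instance of Set Cover in which $b\le|U|$ and every element lies in some set. Put $k=(2c+1)(|U|+b)$. Take $2c+1$ disjoint copies of the incidence graph, and add a vertex $r$ adjacent to all set vertices. For every element vertex $u$, add $2k+2$ copies of $K_d$, each complete to $\{r,u\}$.

**Theorem 2.** *If $\mathcal F$ contains all stars, then $\mathcal F$-Contraction has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

*Proof.* Set Cover parameterized by $|U|$ has no polynomial compression under this hypothesis [8]. It remains to prove that the reduction is correct.

A cover of size at most $b$ gives a tree with at most $k$ edges that contains $r$ and all element vertices. Contracting it leaves a subgraph of some $W_{d,n}$.

Conversely, let $F$ be a solution with $|F|\le k$. Every element vertex has two cliques that $F$ does not touch. Suppose that $c$ witness sets not containing $r$ contain element vertices. Contracting one untouched clique into each of them exhibits $W_{d+1,c}$ as a minor of $G/F$, which is impossible.

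Hence at most $2c$ further edges connect all element vertices to $r$. The resulting tree has at most $(2c+1)b+2c$ set and clique vertices, so some copy contains at most $b$ of them. Every element of this copy is adjacent to one of them. Replacing each clique vertex by a set that contains its element gives a cover of size at most $b$. ∎

## 4 Non-existence of a PSAKS for $\mathcal F$-Contraction

A *coverage instance* consists of a universe $U$, an integer $m$, and a family of subsets of $U$, each of size $|U|/m$. It is *perfect* if $m$ of the sets partition $U$. We use the following two results.

**Proposition D** (Feige [10, Section 5]). *For every $\gamma>1-1/e$, it is $\mathsf{NP}$-hard to distinguish perfect coverage instances from those in which any $m$ sets cover at most $\gamma|U|$ elements.*

**Proposition E** (Dell and van Melkebeek [7]). *Let $L$ be a language and $\nu$ a polynomially bounded function. A polynomial-time player holds $\nu(s)$ strings of length at most $s$ and communicates with an unbounded player who has no input. If she can decide whether some string is in $L$ while sending $O(\nu(s)\log\nu(s))$ bits, then $L\in\mathsf{coNP/poly}$.*

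We first merge many coverage instances over a small universe.

**Lemma 3.** *Given $\nu$ coverage instances with universe $\mathbb Z_n$ and the same $m$, one can construct in polynomial time a coverage instance with this $m$ and a universe of size $N=(n+\log\nu)^{O(1)}$ such that:*

1. *if some input is perfect, then so is the output;*
2. *if in every input any $m$ sets cover at most $0.64n$ elements, then any $m$ output sets miss at least $N/9$ elements.*

*Proof.* Let $p$ be the least prime exceeding $1000\max\{n,m^2\log_2\nu\}$. For $j\in[\nu]$, let $f_j$ be the polynomial over $\mathbb F_p$ whose coefficients are the binary digits of $j$. For $\omega=(z,a,b,c)\in\mathbb F_p^4$ put
$$g_j(\omega)=a+bf_j(z)+cf_j(z)^2,$$
viewed as an integer in $\{0,\dots,p-1\}$. The new universe is $\mathbb Z_n\times\mathbb F_p^4$. A set $S$ of input $j$ becomes
$$\{(u,\omega): (u+g_j(\omega))\bmod n\in S\}.$$
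These sets have size $N/m$, and the first claim follows.

For the second claim, fix $m$ output sets. For each input $j$ that contributes to them, let $C_j\subseteq\mathbb Z_n$ be the union of the corresponding original sets. Then $\sum_j|C_j|\le n$ and $|C_j|\le0.64n$.

Choose $(u,\omega)$ uniformly at random. With probability at least $0.999$, the at most $m$ values $f_j(z)$ are distinct. Fix such a $z$, and fix $u$. The values $g_j(\omega)$ are now uniform and $3$-wise independent. Hence so independent are the events $(u+g_j(\omega))\bmod n\in C_j$, and their probabilities satisfy $y_j\le1.001|C_j|/n\le 0.641$.

Let $e_1,e_2,e_3$ be the first three elementary symmetric functions of the $y_j$. We have $e_1\le1.001$, $\ 2e_2\ge e_1(e_1-0.641)$ and $3e_3\le e_1e_2$. By Bonferroni's inequality, the probability that no event occurs is at least
$$1-e_1+e_2-e_3\ \ge\ 1-e_1+0.333\,e_1(e_1-0.641)\ \ge\ 0.118 .$$
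The last step holds because the middle expression decreases on $[0,1.001]$. Finally, $0.999\cdot0.118>1/9$. ∎

**Reduction.** Let $\mathcal F$ be sum-closed. Take a coverage instance with sets $S_1,\dots,S_M$ and universe $U$ of size $N$, and put $k=3N$. The *frame* has a vertex $r$, the vertices of $U$, and for each $i\in[m]$ the following vertices:

- *hubs* $h_{i,0},\dots,h_{i,M}$;
- for each $j\in[M]$, a *bundle* $\{z_{i,j,u}:u\in S_j\}$.

The vertex $z_{i,j,u}$ is adjacent to $r$, $u$, $h_{i,j-1}$ and $h_{i,j}$. Let $Z$ be the set of edges between bundles and $\{r\}\cup U$.

For contraction, let $J\notin\mathcal F$ be a graph with a universal vertex $x$ and with as few edges as possible. Stars are in $\mathcal F$, so $J-x$ has an edge $ab$. By minimality, $J-ab$ and $J-b$ are in $\mathcal F$. We obtain $G$ by adding to the frame:

- for each $u\in U$, a copy of $J$ with $x=r$ and $b=u$;
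- for each $i\in[m]$, a copy of $J-ab$ with $x=r$, $a=h_{i,0}$ and $b=h_{i,M}$.

For connected deletion, let $K$ be an obstruction of $\mathcal F$ and let $ab$ be one of its edges. To obtain $G'$, replace every frame edge outside $Z$ by a path of length $k+3$. Glue a copy of $K$ by one vertex to each vertex of $\{r\}\cup U$. For each $i$, add a copy of $K-ab$ with $a=h_{i,0}$ and $b=h_{i,M}$.

**Lemma 4.** *If the coverage instance is perfect, then $G'$ has a connected deletion set of size $2N+1$. If in addition $\mathcal F$ contains every $K_{3,t}$, then $(G,Z,k)$ has optimum at most $2N$. If any $m$ sets miss at least $N/9$ elements, then the optima of $(G',k)$ and $(G,Z,k)$ are at least $2N+N/9$.*

*Proof.* Suppose that $S_{j_1},\dots,S_{j_m}$ partition $U$. Let $W$ consist of $r$, $U$ and the bundles $(i,j_i)$. It has $2N+1$ vertices and is connected by edges of $Z$. The graph $G'-W$ is built from proper subgraphs of $K$, subdivisions of $K_{2,N/m}$ and paths, by disjoint unions and gluing at vertices. So $G'-W\in\mathcal F$.

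Now contract $W$ in $G$. The result consists of pieces that share only $r$. There is a copy of $J-b$ for each $u$, and one further piece for each $i$. Make $r$ adjacent to all hubs. Each remaining bundle then forms, with $r$ and its two hubs, a minor of $K_{3,N/m+2}$. Piece $i$ is obtained from $J-ab$ by gluing on the bundles $1,\dots,j_i-1$ and then $M,\dots,j_i+1$, each along an edge from $r$ to a hub. So the contracted graph is in $\mathcal F$.

For the lower bounds, let $F\subseteq Z$ be a solution of $G$, and let $W$ be the witness set of $r$. Every $u\in U$ lies in $W$, since otherwise its copy of $J$ survives. Hence all other witness sets are singletons. For each $i$, some bundle $(i,j)$ is contained in $W$. Otherwise a path through the hubs joins $h_{i,0}$ to $h_{i,M}$ and gives a $J$-minor.

The same two properties hold for a connected deletion set $W$ of $G'$ with $|W|\le k$. It meets all glued copies of $K$, so it contains $r$ and $U$. Being connected and small, it avoids the hubs and the copies of $K-ab$, and it enters a subdivided edge only through its bundle vertex. To avoid a $K$-minor it must contain a whole bundle for each $i$.

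In both cases fix one such bundle for each $i$. These bundles contain $N$ vertices, and their sets miss at least $N/9$ elements. Since $W$ is connected, by edges of $Z$ in the first case, each missed element has a further bundle vertex of its own in $W$. Thus $|W|\ge1+2N+N/9$. ∎

**Theorem 5.** *Let $\mathcal F$ be sum-closed, and assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. Then Connected $\mathcal F$-Deletion has no $1.05$-approximate polynomial compression. If $\mathcal F$ contains every $K_{3,t}$, then neither does $\mathcal F$-Contraction.*

*Proof.* Suppose that such a compression exists. We give a protocol for $\nu$ instances of SAT of length at most $s$. The first player applies Proposition D with $\gamma=0.64$ and sorts the results into $s^{O(1)}$ groups by universe size and $m$. To each group she applies Lemma 3, the reduction above, and, for contraction, Lemma 1.

She compresses each resulting instance and sends it. The second player returns an optimal solution, which she lifts. By Lemma 4, its value is at most $1.05(2N+1)$ if the group contains a satisfiable formula, and at least $2N+N/9$ otherwise. Since $N>1000$, she can tell these cases apart.

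She sends $(s+\log\nu)^{O(1)}$ bits. This is $O(\nu)$ when $\nu$ is a large enough polynomial in $s$, so Proposition E gives $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. ∎

## 5 Contractions in a Long Strip

This section proves the structural result behind the PSAKS. Let $\Gamma$ be a boundaried graph with set $P$ of labelled vertices.

A *separation* is a pair $(L,M)$ of edge-disjoint subgraphs with union $\Gamma$ whose *separator* $V(L)\cap V(M)$ contains $P$. Its *order* is the size of the separator. A *chain* is a sequence of separations with $L_1\subseteq L_2\subseteq\cdots$ and $M_1\supseteq M_2\supseteq\cdots$. For $i<j$, put $B_{ij}=M_i\cap L_j$. Given a family $\mathcal E$ of edge sets, the chain is *rich* if every $B_{i,i+1}$ contains a member of $\mathcal E$.

A *strip* is a graph with numbered disjoint paths, called *rails*. The first vertex of rail $i$ has label $(i,-)$ and the last has label $(i,+)$. For graphs with these labels, the product $B\cdot B'$ identifies $(i,+)$ of $B$ with $(i,-)$ of $B'$ for every $i$, and keeps the outer labels.

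**Lemma 6.** *For every $w$ there is $n_w$ such that, given a rich chain of $n_w$ separations of order at most $w$, one can find in polynomial time a set $E\in\mathcal E$ and strips $B_1,B,B_2$ with at most $w$ rails and the following properties.*

1. *$B_1\cdot B\cdot B_2$ is a subgraph of $\Gamma$ that meets the rest of $\Gamma$ only in labelled vertices.*
2. *$B_1\equiv B\equiv B_2\equiv B\cdot B$.*
3. *The three strips have the same one-vertex rails, and the set $P^+$ of these vertices contains $P$.*
4. *Let $U^-$ and $U^+$ be the sets of first and last vertices of the other rails of $B$. Then $E\subseteq E(B)$, and no edge of $E$ is incident with $U^-\cup U^+$.*

*Proof.* We first show that a rich chain of length $n^{w+1}$ yields a rich chain of length $n$ whose separators all have one size $r\le w$, with $r$ disjoint paths from the first separator to the last. We use induction on $w$, the case $w=0$ being trivial.

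Divide the chain into groups of $n$ consecutive separations. If some group has $w$ disjoint paths from its first separator to its last, we are done. Otherwise Menger's theorem gives, in each group, a separation of order less than $w$ nested between its first and last members. These separations form a rich chain, and we apply induction.

Each of the $r$ paths meets each separator exactly once. So the paths turn every $B_{ij}$ into a strip, and $B_{ij}\cdot B_{jl}=B_{il}$. Colour the pair $(i,j)$ by the type of $B_{ij}$ and the indices of its one-vertex rails. For large $n$, Ramsey's theorem gives six indices all of whose pairs have the same colour. Rename them $1,\dots,6$.

Put $B_1=B_{12}$, $B=B_{25}$ and $B_2=B_{56}$, and choose $E\in\mathcal E$ inside $B_{34}$. Items 1–3 follow, since $B\cdot B\equiv B_{12}\cdot B_{23}=B_{13}\equiv B$. A vertex of $U^-$ incident with $E$ would lie in separators $2$ and $3$. Its rail would have one vertex in $B_{23}$, and hence in $B$, a contradiction. The argument for $U^+$ is symmetric. ∎

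We keep this notation for the rest of the section. For $I\subseteq E$, let $\kappa(I)$ be the maximum number of disjoint $U^-$–$U^+$ paths in $(B/I)-P^+$.

**Lemma 7.** *Let $I'\subseteq I\subseteq E$ induce the same partition on $P^+$, and suppose that $\kappa(I')\le\kappa(I)$. Then $I'$ dominates $I$ in $\Gamma$.*

*Proof.* Take $p=\kappa(I)$ disjoint $U^-$–$U^+$ paths in $(B/I)-P^+$. They define a bijection $\varphi:J^-\to J^+$ between the indices of the rails on which they start and end. Witness sets are connected, and the vertices of $U^-\cup U^+$ are singleton witness sets. So $\varphi$ is also realized by disjoint $U^-$–$U^+$ paths in $(B/I')-P^+$ and in $B-P^+$.

Let $B^*$ be the product of $2w+1$ copies of $B$. We claim that $B^*-P^+$ has $p$ disjoint paths from the first vertices of the rails in $J^+$ to the last vertices of the rails in $J^-$.

Group the rails outside $P^+$ by the component of $B-P^+$ that contains them. Different groups lie in different components of $B^*-P^+$. Each group has equally many indices in $J^-$ and in $J^+$. Suppose that a set of fewer than $p$ vertices meets all paths in question. For some group, its component contains fewer of these vertices than the group has indices in $J^-$. So the set misses a rail of this group in $J^+$ and one in $J^-$. It also misses some copy of $B$, since each of its vertices lies in at most two copies. That copy connects the two rails, a contradiction. The claim follows by Menger's theorem. Let $\psi:J^+\to J^-$ be the bijection it gives.

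Since $\kappa(I')\le p$, the graph $B/I'$ is the union of edge-disjoint subgraphs $D^-\supseteq U^-$ and $D^+\supseteq U^+$ that share exactly $P^+$ and a set $K$ of $p$ further vertices. Each path realizing $\varphi$ meets $K$ exactly once. Consider
$$\Pi=(B/I')\cdot B^*\cdot(B/I)\cdot B^*\cdot B\cdot B^*\cdots B\cdot B^*\cdot(B/I'),$$
where $B^*$ occurs $2\cdot p!$ times.

Start at the vertices of $K$ in the first factor and follow their paths to $U^+$. Continue by $\psi$ through every $B^*$ and by $\varphi$ through every factor between two of them. In the last factor, follow the paths realizing $\varphi$ up to $K$. The $p$ resulting paths are disjoint, because the paths realizing $\varphi$ meet $U^-\cup U^+$ only at their ends. Since $(\psi\circ\varphi)^{2\cdot p!}$ is the identity, each path joins the two copies of one vertex of $K$.

Keep $D^-$ in the first factor and $D^+$ in the last, contract the paths, and delete everything else. The result is $B/I'$, because $I$ and $I'$ identify the same vertices of $P^+$. Using $B/I'\sqsubseteq B$ and $B\cdot B\equiv B$, we get
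$$B/I'\ \sqsubseteq\ \Pi\ \sqsubseteq\ B\cdot(B/I)\cdot B .$$
By item 2 of Lemma 6, this gives $B_1\cdot(B/I')\cdot B_2\sqsubseteq B_1\cdot(B/I)\cdot B_2$. Hence $\Gamma/I'\sqsubseteq\Gamma/I$. ∎

Let $\Omega$ be a vertex set and $\rho\ge1$ an integer. An edge of $I$ is *$\rho$-deep for $(I,\Omega)$* if both its ends are at distance at least $\rho$ from $\Omega$ in the graph formed by $I$. The distance may be infinite. The next lemma is the only place where we exclude $K_{3,t}$.

**Lemma 8.** *Suppose that $K_{3,t}\notin\mathcal F$. Let $P^+\subseteq\Omega\subseteq V(B)\setminus(U^-\cup U^+)$, and let $I\subseteq E$ satisfy $\Gamma/I\in\mathcal F$. Then $I$ is dominated in $\Gamma$ by a subset $I'$ in which all but at most $(tw^2+3)|\Omega|\rho$ edges are $\rho$-deep for $(I,\Omega)$.*

*Proof.* Let $\Phi$ be a breadth-first forest of $I$ with root set $\Omega$. It spans the witness sets of $I$ that meet $\Omega$. Choose at most $|\Omega|$ *joining edges* in $I$ that connect its trees into spanning trees of these witness sets. Let $S_0$ consist of $\Omega$, the ends of the joining edges, and all their ancestors. Call a set $S$ *closed* if $S_0\subseteq S\subseteq V(\Phi)$ and $S$ contains the parent of each of its non-root vertices.

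Take $\kappa(I)$ vertices that separate $U^-$ from $U^+$ in $(B/I)-P^+$. Let $D$ be the union of their witness sets and of the witness sets that meet $P^+$. For closed $S$, put
$$D_S=(D\setminus V(\Phi))\cup(D\cap S).$$
For $S=V(\Phi)$, the set $D_S=D$ separates $U^-$ from $U^+$ in $B$. Choose a minimal closed $S$ for which $D_S$ does so. A *tip* is a vertex of $S\setminus S_0$ with no child in $S$.

We claim that there are at most $tw^2|\Omega|$ tips. By minimality, each tip $v$ lies on a $U^-$–$U^+$ path that meets $D_S$ exactly in $v$. Also $v\notin U^-\cup U^+$. So $v$ has a neighbour in a component $C^-$ of $B-D_S$ that meets $U^-$, and in a different component $C^+$ that meets $U^+$. There are at most $w^2|\Omega|$ choices for $C^-$, $C^+$ and the root of $v$.

Suppose that $t$ tips share all three choices. Let $C^0$ be their tree in $\Phi[S]$ with all tips removed. It is connected, lies in $D_S$, and is adjacent to all $t$ tips. So $C^-$, $C^+$, $C^0$ and the tips form a model of $K_{3,t}$ in $B$. Only $C^0$ can meet $P^+$, so the model survives when the vertices of $P^+$ are identified according to $I$. But $B_1$ with this identification is a subgraph of $\Gamma/I\in\mathcal F$, and $B\equiv B_1$. Thus $K_{3,t}\in\mathcal F$, a contradiction. This proves the claim.

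Let $I'$ consist of the deep edges, the joining edges and the edges of $\Phi[S]$. The forest $\Phi[S]$ is covered by at most $(tw^2+2)|\Omega|$ paths to roots. Each has at most $\rho$ edges that are not deep, which gives the stated bound.

Consider a witness set $W$ of $I$. If $W$ misses $\Omega$, then all its edges in $I$ are deep, so $I'$ connects $W$. Otherwise $I'$ connects $W\cap S$. Therefore $I'$ and $I$ induce the same partition on $P^+$. Moreover, the image of $D_S$ in $B/I'$ separates $U^-$ from $U^+$ and has at most $\kappa(I)$ vertices outside $P^+$. Lemma 7 completes the proof. ∎

## 6 PSAKS for $\mathcal F$-Contraction

In this section all graphs in $\mathcal F$ have treewidth at most $\eta$, and $0<\varepsilon\le1$ is a fixed rational number. Constants and exponents may depend on $\mathcal F$ and $\varepsilon$. Put $q_0=3\eta+3$ and $q=2q_0$. We first find $k^{O(1)}$ edges that contain a near-optimal solution, and then shrink the rest of the graph.

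**Regions and Splits.** Let $\operatorname{tw}(G-Y)\le\eta$, let $C$ be a union of components of $G-Y$, and let $E_C$ be the set of edges with an end in $C$. Fix a tree decomposition $T$ of $G[C]$ of width at most $\eta$ and maximum degree at most $3$. By duplicating bags, we may assign each edge of $E_C$ to a node of its own whose bag contains its ends in $C$.

A *region* is a subtree $R$ of $T$ with at most three edges of $T$ leaving it. We also write $R$ for the graph formed by the edges assigned to it. Let $\partial R$ be the set of vertices of $C$ incident with edges both inside and outside $R$. Then $|\partial R|\le q_0$. The *terminals* of $R$ are
$$\operatorname{ter}(R)=\partial R\cup(V(R)\cap Y).$$

For any set $M$ of its nodes, $R$ can be partitioned into $O(|M|+1)$ regions, each a single node or disjoint from $M$. To see this, add to $M$ the nodes of $R$ incident with leaving edges, and close the set under least common ancestors. Every remaining component then has at most two neighbours. We call this *cutting $R$ at $M$*.

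Let $\sigma$ be a partition of $\operatorname{ter}(R)$ into at most $q$ classes. Then $R_\sigma$ is a boundaried graph of treewidth at most $\eta+q$, with one label per class. An edge set *links* two terminals if it contains a path of $R$ between them with no internal terminal.

An *$s$-split* of $A\subseteq E(R)$ consists of sets $A_0,\dots,A_l\subseteq E(R)$ and sets $Q_0,\dots,Q_l$ of at most $s$ terminals each, such that:

- $A_0$ dominates $A$ in $R_\sigma$;
- every pair linked by $A$ is in the transitive closure of the relation "for some $j$, both terminals are in $Q_j$ and $A_j$ links them".

Its *cost* is $\sum_j|A_j|$. The role of each $A_j$ has only $(|Y|+1)^{O(1)}$ possible descriptions, which will let us replace it by a precomputed set.

**Lemma 9.** *For every $\lambda$ there is $s$ such that the following holds for every forest $A\subseteq E(R)$.*

1. *$A$ has an $s$-split of cost at most $(2+\varepsilon)|A|$.*
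2. *Suppose that $|A|\le\lambda\rho$, and that $A$ is dominated by a set $E'\subseteq E(R)$ together with the edges that are $\rho$-deep for $(A,\operatorname{ter}(R))$. Then $A$ has an $s$-split of cost at most $(1+\varepsilon)|A|+|E'|$.*

*Proof.* Give each edge of $A$ its own copy of every terminal incident with it, so that terminals become leaves. Let $\bar A$ be the union of all paths between terminals. Apply Proposition C to each tree of $\bar A$. This gives subtrees $A_1,\dots,A_l$ with leaf sets $Q_1,\dots,Q_l$ and total size at most $(1+\varepsilon)|\bar A|$. They satisfy the second condition of a split. Taking $A_0=A$ and $Q_0=\emptyset$ proves item 1.

For item 2, call a maximal path of $\bar A$ whose internal vertices have degree two in $\bar A$ a *thread*. The subtrees cover $\bar A$, and every thread lies entirely in one of them.

We show that at most $2\lambda$ threads contain a deep edge. Root each tree of $\bar A$ at a leaf, and choose a first child of every vertex that has children. From each branching vertex, go to a child other than the first and then follow first children down to a leaf. These paths are edge-disjoint. A thread with a deep edge, together with the path of its lower end if there is one, has at least $\rho$ edges. Each edge is counted at most twice, so there are at most $2|A|/\rho\le2\lambda$ such threads.

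Choose at most $2\lambda$ subtrees that contain these threads, and remove them from the list. Let $A_0$ be their union with $E'$ and $A\setminus\bar A$. Let $Q_0$ be the union of their leaf sets. Then $A_0$ contains $E'$ and all deep edges, so it dominates $A$. The cost is as claimed. ∎

**Lemma 10.** *Suppose that $K_{3,t}\notin\mathcal F$. There are constants $\delta\in(0,1/2]$ and $s$ such that, given $R$, $\sigma$ and $c\ge1/\delta$, one can partition $R$ in polynomial time into $O(1)$ regions with the following property. Let $A\subseteq E(R)$ be a forest with $|A|\le c$ and $R_\sigma/A\in\mathcal F$. Then either every part contains at most $(1-\delta)c$ edges of $A$, or $A$ has an $s$-split of cost at most $(1+2\varepsilon)|A|$.*

*Proof.* Put $w=q+\eta+1$ and $\ell=(tw^2+3)(w+q_0)$. Let $\gamma$ bound the number of types with at most $q+q_0$ labels. Choose $m$ such that every tree of maximum degree at most $3$ with at least $m$ nodes has a path with $n_w$ edges. Put
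$$\beta=m\gamma+\ell,\qquad\delta=\varepsilon/(2\beta),\qquad\rho=\lfloor\delta c\rfloor .$$

Call a region $R'\subseteq R$ *good* if the following holds. Every $A\subseteq E(R)$ with $R_\sigma/A\in\mathcal F$ and at most $\rho$ edges outside $R'$ is dominated by at most $\beta\rho$ edges together with the edges that are $\rho$-deep for $(A,\operatorname{ter}(R))$.

*Claim. Among any $m$ node-disjoint regions $R_1,\dots,R_m\subseteq R$, we can find a good one in polynomial time.*

For each $i$, consider the graph formed by the edges of $R_\sigma$ outside $R_i$, with the labelled vertices of $R_\sigma$ and the vertices of $\partial R_i$ as its boundary. For every type that can be reached by contracting at most $\rho$ of its edges, find one such edge set using Proposition B. Let $O$ be the union of these sets over all types and all $i$. Then $|O|\le m\gamma\rho$. Moreover,
$$O\cup(A\cap E(R_i))\text{ dominates }A\quad\text{whenever }|A\setminus E(R_i)|\le\rho .\tag{1}$$

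Put $\Gamma=R_\sigma/O$. Each tree edge inside $R$ divides the edges of $\Gamma$ into two sides, and so defines a separation of $\Gamma$. Its order is at most $w$. Indeed, a witness set of $O$ that is incident with both sides contains a single vertex incident with both sides.

In the tree $R$, shrink each $R_i$ to a marked node. Repeatedly delete unmarked leaves and suppress unmarked nodes of degree two. The remaining tree has a path with $n_w$ edges. Every internal node of this path is marked or has a side branch with a marked node. So the path gives a chain that is rich for $\{E(R_1),\dots,E(R_m)\}$. Lemma 6 selects one of the regions, say $R'$. We show that $R'$ is good.

Let $A$ be as in the definition, and put $I=A\cap E(R')$. By (1), $O\cup I$ dominates $A$, so $\Gamma/I\in\mathcal F$. Apply Lemma 8 with $\Omega=P^+\cup\partial R'$, which avoids $U^-\cup U^+$ by item 4 of Lemma 6. We obtain $I'$ such that $O\cup I'$ dominates $A$, and all but $\ell\rho$ edges of $I'$ are deep for $(I,\Omega)$ in $\Gamma$.

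Such an edge is also deep for $(A,\operatorname{ter}(R))$ in $R$. To see this, take a path of $A$ from one of its ends to a terminal, and stop at the first vertex of $\operatorname{ter}(R)\cup\partial R'$. This initial part uses only edges of $I$, and its image in $\Gamma$ ends in $\Omega$. The claim follows.

There are polynomially many regions. While there are $m$ disjoint regions in $R$ that are not yet known to be good, apply the claim to them. When this stops, the remaining regions are subtrees of which no $m$ are pairwise disjoint. The usual greedy algorithm finds fewer than $m$ nodes that meet them all. Cut $R$ at these nodes. Every part is a single node or is good.

Suppose that a part contains more than $(1-\delta)c\ge1$ edges of $A$. Then it is good, and at most $\rho$ edges of $A$ lie outside it. We have $|A|\le c\le2\rho/\delta$ and $\beta\rho\le\varepsilon c/2\le\varepsilon|A|$. Item 2 of Lemma 9, with $\lambda=2/\delta$, gives the split. ∎

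**Decomposing the Graph.** A partition of $Y$ is *narrow* if, for every component $C$ of $G-Y$, the set $N(C)$ meets at most $q_0$ classes.

**Lemma 11.** *Given $G$, $k$ and $X$ with $\operatorname{tw}(G-X)\le\eta$, one can compute in polynomial time a set $Y\supseteq X$ and a subgraph $G_0$ with the following properties. Both $|Y|$ and the number of edges of $G_0$ incident with $Y$ are $(|X|+k)^{O(1)}$. Every $F\subseteq E(G)$ with $|F|\le k$ and $(G_0\cup F)/F\in\mathcal F$ induces a narrow partition on $Y$.*

*Proof.* For each pair $x,y\in X$, consider the paths between them whose interior is nonempty and avoids $X$. If $2k+\eta+2$ of them are internally disjoint, add that many to $G_0$ and call the pair *heavy*. Otherwise choose fewer than $2k+\eta+2$ vertices outside $X$ that meet them all.

In a rooted tree decomposition of $G-X$ of width at most $\eta$, select a node containing each chosen vertex. Close the selection under least common ancestors, and let $Y$ be the union of $X$ and the selected bags. Each component $C$ of $G-Y$ has at most $2\eta+2$ neighbours in $Y\setminus X$. Any two of its neighbours in $X$ form a heavy pair.

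The set $F$ touches at most $2k$ vertices. So in $(G_0\cup F)/F$, the vertices of a heavy pair coincide or are joined by $\eta+2$ internally disjoint paths. They therefore share a bag in any tree decomposition of width at most $\eta$. By the Helly property of subtrees, the image of $N(C)\cap X$ lies in one bag. Thus $N(C)$ meets at most $3\eta+3$ witness sets. ∎

The number of components of $G-Y$ may still be large. We next mark a few that represent all others.

**Lemma 12.** *Given $G$, $Y$ and $k$, one can in polynomial time mark $(|Y|+k)^{O(1)}$ components of $G-Y$ and compute a subgraph $G_1\supseteq G[Y]$ with the following properties.*

1. *Every vertex of $G_1$ is in $Y$ or in a marked component, and $(|Y|+k)^{O(1)}$ edges of $G_1$ are incident with $Y$.*
2. *Let $\pi$ be a narrow partition of $Y$ and let $|F|\le2k$. Let $G_F$ be the union of the sets $E_C$ that meet $F$, over all components $C$ of $G-Y$. If $(G_1\cup G_F)_\pi/F\in\mathcal F$, then $G_\pi/F\in\mathcal F$.*

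*Proof.* A *fragment* consists of a component of $G-Y$, at most $hq_0$ edges from it to $Y$, and their ends. Its *signature* is its set of vertices in $Y$, together with its type when these vertices form the boundary. There are polynomially many fragments and $(|Y|+1)^{O(1)}$ signatures.

Put $\mu=h|Y|+h+2k+1$. For each signature, take $\mu$ components that have a fragment with this signature, or all of them if there are fewer. Mark these components and one such fragment in each. Let $G_1$ be the union of $G[Y]$ and the marked fragments. Item 1 follows.

Suppose that $G_\pi/F\notin\mathcal F$, and let $H$ be a minimal subgraph of it outside $\mathcal F$. As a minimal model of an obstruction, $H$ has maximum degree at most $h$ and at most $h$ components. Call $C$ *untouched* if $E_C\cap F=\emptyset$. Then $H$ meets at most $h|Y|+h$ untouched components. Since $\pi$ is narrow, it uses at most $hq_0$ edges from each of them to $Y$. So the part of $H$ in each untouched component is contained in one fragment.

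Take $G[Y]\cup G_F$ together with these fragments. We replace the fragments one at a time by marked fragments with the same signature. If the component of a fragment has such a marked fragment, we use it. Otherwise $\mu$ other components have one, and one of them is untouched and not currently in use. After identifying by $\pi$ and contracting $F$, the graph is outside $\mathcal F$ at every step. At the end it is a subgraph of $(G_1\cup G_F)_\pi/F$. ∎

A solution can partition $N(C)$ in exponentially many ways. At a small cost, polynomially many suffice.

**Lemma 13.** *For each component $C$ of $G-Y$, one can compute in polynomial time a list of $(|Y|+k)^{O(1)}$ partitions of $N(C)$, each with at most $q_0$ classes, such that the following holds. Let $F$ be a solution with $|F|\le k$ that induces a narrow partition on $Y$. Then there is a solution $F_1$ that is a forest, has size at most $(1+\varepsilon)|F|$, and induces a listed partition on every $N(C)$.*

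*Proof.* Choose a sequence of at most $q_0$ sets $N_1,N_2,\ldots\subseteq N(C)$, each of size at most $2/\varepsilon$, and radii $r_i\in\{0,\dots,k\}$. Assign each $y\in N(C)$ to the least $i$ with $\operatorname{dist}_G(y,N_i)\le r_i$. Whenever every vertex is assigned, list the resulting partition and all its coarsenings.

For a witness set $W$ of $F$, put $e(W)=|W|-1$. Call witness sets $W,W'$ *close* if
$$\operatorname{dist}_G(W,W')\le\varepsilon\min\{e(W),e(W')\}.$$
Take a rooted spanning forest of the closeness graph, and add to $F$ a shortest path for each of its edges. Charging each path to the child shows that we add at most $\varepsilon|F|$ edges. Let $F_1$ be a spanning forest of the result. It is a solution, and it connects any two close sets.

Let $W_1,W_2,\dots$ be the witness sets of $F$ that meet $N(C)$, in order of nondecreasing size. Put $r_i=\lfloor\varepsilon e(W_i)\rfloor$. Let $N_i$ be a maximal subset of $W_i\cap N(C)$ with pairwise distances greater than $r_i$. A closed walk of length $2e(W_i)$ visits all of $W_i$, so $|N_i|\le2/\varepsilon$.

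A vertex $y\in W_j\cap N(C)$ is assigned to some $i\le j$. If $i<j$, then $W_i$ and $W_j$ are close. Hence $F_1$ connects all vertices assigned to the same index, and its partition of $N(C)$ is listed. ∎

**Selecting the Contractible Edges.** Put $\alpha=(1+2\varepsilon)(1+\varepsilon)$ if $\mathcal F$ excludes some $K_{3,t}$, and $\alpha=(2+\varepsilon)(1+\varepsilon)$ otherwise.

**Lemma 14.** *Given $G$, $k$ and $X$ with $\operatorname{tw}(G-X)\le\eta$, one can compute in polynomial time a set $Z$ of $(|X|+k)^{O(1)}$ edges such that, for every solution $F$ with $|F|\le k$, there is a solution $F'\subseteq Z$ with $|F'|\le\alpha|F|$.*

*Proof.* Apply Lemmas 11, 12 and 13. Fix a marked component $C$, with decomposition tree $T$, and a listed partition $\tau$ of $N(C)$. A partition $\sigma$ of $\operatorname{ter}(R)$ is *admissible* if it agrees with $\tau$ on $V(R)\cap Y$. Each region has $O(1)$ admissible partitions, and each of them has at most $q$ classes.

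We generate regions in levels. Level $0$ consists of $T$. If $\mathcal F$ contains every $K_{3,t}$, we stop there. Otherwise put $c_j=2k(1-\delta)^j$. While $c_j\ge1/\delta$, apply Lemma 10 with $c=c_j$ to every region of level $j$ and every admissible $\sigma$. The resulting parts form level $j+1$. There are $O(\log k)$ levels, and each is at most a constant factor larger than the previous one. So we generate $k^{O(1)}$ regions for each pair $(C,\tau)$.

Choose $s\ge2/\delta$ large enough for Lemmas 9 and 10, ignoring $\delta$ when Lemma 10 is not used. The set $Z$ contains $E(G[Y])$ and each of the following edge sets that exists and has at most $6k$ edges.

- For every $Q\subseteq Y$ with $|Q|\le s$, a minimum Steiner tree for $Q$ in $G$.
- For every generated $R$, admissible $\sigma$, type $\theta$, set $Q$ of at most $s$ terminals, and set of pairs in $Q$: a smallest $A\subseteq E(R)$ that links these pairs and for which $R_\sigma/A$ has type $\theta$.

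Steiner trees for a constant number of terminals can be computed in polynomial time. Sets of the second kind are found by Proposition B in $R_\sigma$, with one predicate for the edges incident with each vertex of $Q$. The size of $Z$ is as claimed.

Let $F$ be a solution with $|F|\le k$. It induces a narrow partition by Lemma 11, so Lemma 13 gives a forest $F_1$ with $|F_1|\le2k$. Let $\pi$ be the narrow partition that $F_1$ induces on $Y$. Let $F_2$ be the set of edges of $F_1$ with an end in a marked component. The graph $(G_1\cup G_{F_2})_\pi/F_2$ is a subgraph of $G/F_1$. By Lemma 12,
$$G_\pi/F_2\in\mathcal F.\tag{2}$$

For a region $R$ of a marked component, let $\sigma$ be the partition that $F_1$ induces on $\operatorname{ter}(R)$, and put $A_R=F_1\cap E(R)$. Then $R_\sigma/A_R$ is a subgraph of $G/F_1$, so it is in $\mathcal F$.

We claim that each tree $T$ can be partitioned into generated regions $R$ such that $A_R$ has an $s$-split of cost at most $\alpha|A_R|/(1+\varepsilon)$. If only level $0$ was generated because $\mathcal F$ contains every $K_{3,t}$, this is item 1 of Lemma 9. Otherwise descend from level $0$, using the partition $\tau$ induced by $F_1$ and maintaining $|A_R|\le c_j$ at level $j$. By Lemma 10, either $A_R$ has the required split or we can pass to all parts of $R$. At the last level $|A_R|<1/\delta$, so $A_R$ with the terminals it touches is itself an $s$-split. This proves the claim.

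We build $F'$ in three steps.

1. Keep the edges of $F_1$ inside $Y$.
2. For an unmarked component $C$, cover the paths of $F_1\cap E_C$ between vertices of $Y$ by subtrees, as in the first paragraph of the proof of Lemma 9. Replace each subtree by the chosen Steiner tree for its leaves.
3. For each region in the partitions above, replace every set $A_j$ of its split by the chosen set that gives the same type and links the same required pairs of $Q_j$, namely those linked by $A_j$.

Every replaced set has at most $6k$ edges, so its replacement lies in $Z$ and is no larger. Thus $|F'|\le\alpha|F_1|/(1+\varepsilon)\le\alpha|F|$.

It remains to show that $F'$ is a solution. Let $Y^*$ be the union of $Y$ and the sets $\partial R$ of the regions used in step 3. Let $\pi^*$ be the partition that $F_1$ induces on $Y^*$. Consider a path of $F_1$ that meets $Y^*$ exactly in its ends. It is an edge inside $Y$, or it lies in $E_C$ for one unmarked $C$, or it links two terminals of one region. In each case $F'$ connects its ends. Hence $G/F'=G_{\pi^*}/F'$.

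The same decomposition of paths gives $G_{\pi^*}/F_2=G_\pi/F_2$, which is in $\mathcal F$ by (2). In $G_{\pi^*}$, each region used is a copy of $R_\sigma$ attached only at its labelled vertices. One region at a time, substitute the replacement of $A_0$ for $A_R$. By domination, the contracted graph stays in $\mathcal F$. The final edge set is contained in $F'$, so $G_{\pi^*}/F'\in\mathcal F$. ∎

**The Reduced Instance.** Once $Z$ is fixed, the rest of the graph can be shrunk without any loss.

**Lemma 15.** *Given $G$, $k$, $Z\subseteq E(G)$ and $X$ with $\operatorname{tw}(G-X)\le\eta$, one can compute in polynomial time a graph $G'$ of size $(|X|+|Z|+k)^{O(1)}$ with $Z\subseteq E(G')$, such that $G$ and $G'$ have the same solutions $F\subseteq Z$ of size at most $k$.*

*Proof.* Apply Lemmas 11 and 12 with $X\cup V(Z)$ in place of $X$, and put $G_2=G_0\cup G_1$. Let $F\subseteq Z$ with $|F|\le k$, and let $\pi$ be the partition it induces on $Y$.

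If $G/F\in\mathcal F$, then its subgraph $G_2/F$ is in $\mathcal F$. Conversely, suppose that $G_2/F\in\mathcal F$. Then $\pi$ is narrow by Lemma 11, and $(G_1)_\pi\in\mathcal F$. Lemma 12, applied to the empty edge set, gives $G/F=G_\pi\in\mathcal F$.

Only $(|X|+|Z|+k)^{O(1)}$ edges of $G_2$ are incident with $Y$. Take a decomposition tree for the whole of $G_2-Y$ and cut it at the nodes of these edges. Every resulting region $R$ is a single node or contains no vertex of $Y$. Replace each region of the second kind by a smallest graph of the same type with boundary $\partial R$, keeping the boundary vertices distinct. Treat the isolated vertices outside $Y$ in the same way, as one graph without labels. Each replacement has constant size and preserves the solutions contained in $Z$. ∎

**Theorem 16.** *Let $\mathcal F$ be a minor-closed family of bounded treewidth, and let $\varepsilon>0$. Then $\mathcal F$-Contraction has a $(2+\varepsilon)$-approximate polynomial compression into Annotated $\mathcal F$-Contraction. If $K_{3,t}\notin\mathcal F$ for some $t$, then it has a $(1+\varepsilon)$-approximate one. If $\mathcal F$ is sum-closed, both statements hold with kernels in place of compressions.*

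*Proof.* We may assume that $G\notin\mathcal F$ and that $E(G)$ is a solution, since the instance is trivial otherwise. Every solution $F$ satisfies $\operatorname{tw}(G-V(F))\le\eta$. So Proposition A either finds $X$ of size $O(k)$ with $\operatorname{tw}(G-X)\le\eta$, or shows that the optimum is $k+1$. In the latter case $E(G)$ is optimal, and any fixed instance can be the output.

Otherwise compute $Z$ by Lemma 14 and $G'$ by Lemma 15, and output $(G',Z,k)$. Its optimum is at most $\alpha\cdot\mathrm{OPT}(G,k)$. Indeed, this is immediate when $\alpha\cdot\mathrm{OPT}(G,k)\ge k+1$, and otherwise it follows from the two lemmas.

Given a solution of value at most $k$, the lifting algorithm returns the same edge set, which is a solution of $G$ by Lemma 15. In all other cases it returns $E(G)$. It never increases the value, so the compression is $\alpha$-approximate. Rescaling $\varepsilon$ gives the stated factors. For sum-closed $\mathcal F$, Lemma 1 removes the annotation. ∎

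Theorems 5 and 16 together give the dichotomy.

**Theorem 17.** *Assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, and let $\mathcal F$ be a sum-closed, minor-closed family of bounded treewidth. Then $\mathcal F$-Contraction admits a PSAKS if and only if $K_{3,t}\notin\mathcal F$ for some $t$.*

For $t\ge3$, the graph $K_{3,t}$ has treewidth $3$. So, under the same assumption, contraction to treewidth at most $\eta$ admits a PSAKS for $\eta=2$ and for no $\eta\ge3$. By Theorem 5 and [17, 19], Connected Treewidth-$\eta$ Deletion admits a PSAKS if and only if $\eta\le1$.
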